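\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=27mm]{geometry}
\renewcommand{\baselinestretch}{1.2}
\newcommand{\qn}{\operatorname{qn}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\dpt}{\operatorname{depth}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Graphs on Surfaces Need Few Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{queue-number} of a graph is the least $k$ such that, in some ordering of the vertices, no $k+1$ edges are pairwise nested.
We prove that graphs with Euler genus $g\geq1$ have queue-number $O(\sqrt g)$. This is best possible, and answers a question of Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood.
We also prove that these graphs have nonrepetitive chromatic number $O(g^{2/3})$, where the exponent is best possible.
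The earlier bounds on both parameters were linear in $g$.
\end{abstract}

\maketitle

\section{Introduction}

Queue layouts and nonrepetitive colourings are two of the main applications of the product structure of planar graphs. Whether planar graphs have bounded queue-number was open from 1992 \cite{HLR}, and whether they have bounded nonrepetitive chromatic number was open from 2002 \cite{AGHR}. Both questions were answered positively in \cite{DJMMUW,DEJWW}. The answers extend to every surface, with bounds that grow linearly with the genus. In this paper we find the correct exponent of the genus for both parameters.

Graphs are finite and simple; see \cite{Diestel} for minors and tree-decompositions. A \emph{neighbour} of a subgraph $C$ is a vertex outside $C$ that is adjacent to a vertex of $C$. Two vertices are \emph{close} if they are equal or adjacent. The \emph{strong product} $H\boxtimes P$ has vertex set $V(H)\times V(P)$, and distinct vertices $(v,i)$ and $(w,j)$ are adjacent if $v,w$ are close in $H$ and $i,j$ are close in $P$. The \emph{Euler genus} of the sphere with $h$ handles and $c$ crosscaps is $2h+c$. That of a graph is the least Euler genus of a surface in which it embeds, and it does not increase when taking minors; see \cite{MT}.

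Given a linear ordering of $V(G)$, edges $vw$ and $xy$ are \emph{nested} if $v<x<y<w$. A \emph{queue} is a set of edges no two of which are nested. The \emph{queue-number} $\qn(G)$ is the least $k$ such that, for some ordering, $E(G)$ is a union of $k$ queues. A \emph{rainbow} is a set of pairwise nested edges. For a fixed ordering, the number of queues required is the size of a largest rainbow \cite{HR}. Given a colouring of $V(G)$, a sequence of vertices $v_1,\dots,v_{2t}$ is \emph{repetitive} if $v_i$ and $v_{t+i}$ have the same colour for all $i\in[1,t]$. The \emph{nonrepetitive chromatic number} $\pi(G)$ is the least number of colours in a colouring with no repetitive path.

Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW} proved that graphs with Euler genus $g$ have queue-number at most $4g+49$, and asked whether $o(g)$ queues suffice. The corresponding question for stack layouts was settled in 1994 by Malitz~\cite{MalitzG}, with the bound $O(\sqrt g)$. Dujmovi\'c, Esperet, Joret, Walczak and Wood~\cite{DEJWW} proved that graphs with Euler genus $g$ satisfy $\pi(G)\leq256\max\{2g,3\}$, which left the true dependence on $g$ open; see also the survey \cite{WoodSurvey}. To our knowledge, no bound sublinear in $g$ was known for either parameter. We prove:

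\begin{theorem}\label{thm:Queue}
Every graph with Euler genus at most $g$, where $g\geq1$, has queue-number at most $6000\sqrt g$.
\end{theorem}

The complete graph $K_n$ has queue-number $\lfloor n/2\rfloor$ \cite{HR} and Euler genus $\lceil(n-3)(n-4)/6\rceil$ \cite{Ringel}. Hence the maximum queue-number for Euler genus $g$ is $\Theta(\sqrt g)$. No attempt is made to optimise the constant.

\begin{theorem}\label{thm:Thue}
The maximum of $\pi(G)$ over graphs $G$ with Euler genus at most $g$ is $O(g^{2/3})$ and $\Omega\big(g^{2/3}/(\log g)^{1/3}\big)$.
\end{theorem}

The factor $(\log g)^{1/3}$ is not resolved here. The lower bound comes from the random construction of Alon, Grytczuk, Ha{\l}uszczak and Riordan~\cite{AGHR}; the upper bound is the new part.

Both proofs reduce the problem to a graph with $O(g)$ edges. The reduction resembles the scheme by which Joret and Wood~\cite{JW} bounded the order of irreducible triangulations. They choose a family of pieces that maximises a vector lexicographically, and they count the vertices with three neighbours in that family by Euler's formula for bipartite graphs. Their priority is the degree of a vertex, while ours is depth in a tree-decomposition. Their other tool, the additivity of Euler genus, is not needed.

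The structure that results is of a known kind. It is a protrusion decomposition \cite{Meta,Kim} of the first factor in the product. Moreover, Kr\'al', Pek\'arkov\'a and \v{S}torgel~\cite{KPS} proved a product theorem with one exceptional bag of size $O(g)$, by a topological argument and with better constants, and used it to show that twin-width is $O(\sqrt g)$. Theirs is the closest earlier work, and our decomposition is a variant of it. The contributions of this paper are the two upper bounds, and Lemma~\ref{lem:Degree} on colouring walks.

\section{Background Lemmas}

The first lemma is a standard consequence of Euler's formula.

\begin{lemma}[\cite{MT}]\label{lem:Euler}
A graph with $n$ vertices and Euler genus at most $g$ has at most $3(n+g)$ edges, and at most $2(n+g)$ edges if it is bipartite.
\end{lemma}

A path in a rooted tree is \emph{vertical} if it is contained in a path that ends at the root. For a partition $\mathcal P$ of a graph $G$ into paths, $G/\mathcal P$ is obtained by contracting each path to a vertex.

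\begin{lemma}[\cite{DJMMUW}]\label{lem:Planar}
If $R$ is a rooted spanning tree of a connected planar graph $G$, then $G$ has a partition $\mathcal P$ into vertical paths of $R$ such that $G/\mathcal P$ has treewidth at most $8$.
\end{lemma}

The next lemma is implicit in \cite{DJMMUW}. We include the proof because we rely on the bound on the Euler genus of $H$.

\begin{lemma}[\cite{DJMMUW}]\label{lem:Product}
Let $G$ have Euler genus at most $g$, where $g\geq1$. Then $G$ is isomorphic to a subgraph of $H\boxtimes P$, where $P$ is a path, $H$ has Euler genus at most $g$, and $H-A$ has treewidth at most $8$ for some set $A$ of at most $2g$ vertices.
\end{lemma}

\begin{proof}
By adding edges, assume that $G$ is connected. Take a 2-cell embedding of $G$ in a surface $\Sigma$ with Euler genus $g'\leq g$, and a breadth-first spanning tree $R$ rooted at $r$. The dual graph has a spanning tree that crosses no edge of $R$. By Euler's formula, exactly $g'$ edges of $G$ are neither in $R$ nor crossed by this dual tree. Let $Y$ consist of $r$, these $g'$ edges, and the paths of $R$ from their ends to $r$. Then $\Sigma\setminus Y$ is an open disc \cite{Eppstein}, so collapsing $Y$ to a point yields a sphere. Thus the graph $G^+$ obtained by contracting $V(Y)$ to a vertex $r^+$ is planar.

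The same contraction turns $R$ into a spanning tree of $G^+$ rooted at $r^+$. Apply Lemma~\ref{lem:Planar} to this tree, and remove $r^+$ from its path. This partitions $G-V(Y)$ into vertical paths of $R$. Also partition $V(Y)$ into a set $A$ of at most $2g$ vertical paths of $R$. Let $H$ be obtained from $G$ by contracting all these paths. Then $H$ is a minor of $G$, and $H-A$ has treewidth at most $8$. A vertical path has at most one vertex at each distance from $r$. So mapping each vertex to its path and its distance from $r$ embeds $G$ in $H\boxtimes P$.
\end{proof}

Wiechert~\cite{Wiechert} proved the first part of the following lemma, and Wood~\cite{WoodProducts} proved the second.

\begin{lemma}[\cite{Wiechert,WoodProducts}]\label{lem:QueueFacts}
Graphs with treewidth at most $k$ have queue-number at most $2^k-1$. For every graph $H$ and path $P$, we have $\qn(H\boxtimes P)\leq3\qn(H)+1$.
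\end{lemma}

A \emph{lazy walk} is a sequence of vertices in which consecutive terms are close. A colouring is \emph{strongly nonrepetitive} if every repetitive lazy walk $v_1,\dots,v_{2t}$ has $v_i=v_{t+i}$ for some $i\in[1,t]$. Let $\pi^*(G)$ be the least number of colours in such a colouring. Clearly $\pi(G)\leq\pi^*(G)$.

\begin{lemma}[\cite{DEJWW}]\label{lem:ThueFacts}
Graphs $H$ with treewidth at most $k$ satisfy $\pi^*(H)\leq4^k$. For every graph $H$ and path $P$, we have $\pi^*(H\boxtimes P)\leq4\pi^*(H)$.
\end{lemma}

Finally, we use the Lov\'asz Local Lemma in the following form.

\begin{lemma}[\cite{AS}]\label{lem:LLL}
Colour the vertices of a graph independently at random. Consider finitely many events, where each event $B$ is determined by the colours on a nonempty set $U_B$. If
$$\sum_{B\,:\,v\in U_B}2^{|U_B|}\Pr(B)\leq\tfrac12$$
for every vertex $v$, then with positive probability none of the events occurs.
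\end{lemma}

\begin{proof}
Let $x_B:=2^{|U_B|}\Pr(B)$. For each $v$, the product of $1-x_{B'}$ over the events with $v\in U_{B'}$ is at least $\frac12$. So the product over the events with $U_{B'}\cap U_B\neq\emptyset$ is at least $2^{-|U_B|}$. Thus the weights $x_B$ satisfy the hypothesis of the general Local Lemma.
\end{proof}

\section{A Simple Case}\label{sec:Simple}

This section proves Theorem~\ref{thm:Queue} for graphs with $O(g)$ edges, which is the case to which the general proof is reduced. The argument is that of Dujmovi\'c and Wood~\cite{DW}, who followed Malitz~\cite{MalitzE}.

\begin{lemma}[\cite{DW}]\label{lem:Edges}
Every graph with $m$ edges has queue-number at most $2\sqrt m$.
\end{lemma}

\begin{proof}
Assume $m\geq1$, let $k:=\lceil2\sqrt m\rceil$, and order the vertices uniformly at random. There are at most $m^k/k!$ matchings of size $k$, and each is a rainbow with probability $2^kk!/(2k)!$. So the expected number of rainbows of size $k$ is at most
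$$\frac{(2m)^k}{(2k)!}\leq\Big(\frac{e^2m}{2k^2}\Big)^k\leq\Big(\frac{e^2}{8}\Big)^k<1.$$
Hence in some ordering every rainbow has at most $k-1<2\sqrt m$ edges.
\end{proof}

For example, an irreducible triangulation of a surface with Euler genus $g\geq1$ has at most $13g-4$ vertices \cite{JW}, and thus fewer than $42g$ edges. Its queue-number is therefore less than $13\sqrt g$.

\section{Proof of Theorem~\ref{thm:Queue}}\label{sec:Queue}

A graph on a fixed surface can have arbitrarily many edges. We return to the setting of Section~\ref{sec:Simple} by:
\begin{itemize}
\item passing from $G$ to the factor $H$ given by Lemma~\ref{lem:Product};
\item enlarging $A$ to a set $Q$ of $O(g)$ vertices, such that each component of $H-Q$ has a bounded number of neighbours;
\item merging the components with equal neighbourhoods, which leaves $O(g)$ edges;
\item ordering this small graph by Lemma~\ref{lem:Edges}, and expanding each merged vertex into an interval.
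\end{itemize}

Let $G$ have Euler genus at most $g$, where $g\geq1$, and take $H$, $P$ and $A$ from Lemma~\ref{lem:Product}. Fix a tree-decomposition $(W_x:x\in V(T))$ of $H-A$ whose bags have size at most $9$, and root the tree $T$. For a connected subgraph $C$ of $H-A$, the nodes whose bags meet $C$ form a subtree $T_C$. Let $\tp(C)$ be the node of $T_C$ nearest to the root, and let $\dpt(C)$ be the distance from $\tp(C)$ to the root.

Call $C$ \emph{heavy} if it has at least three neighbours in $A$. A \emph{packing} is a set of pairwise vertex-disjoint heavy subgraphs. For a packing $S$, let $s_j$ be the number of its members of depth $j$, and let
$$\phi(S):=(s_h,s_{h-1},\dots,s_0),$$
where $h$ is the height of $T$. From now on, $S$ is a packing for which $\phi(S)$ is lexicographically greatest. The next lemma uses the exchange argument of \cite[Lemma~6]{JW}.

\begin{lemma}\label{lem:Hit}
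Every heavy subgraph meets $W_{\tp(X)}$ for some $X\in S$.
\end{lemma}

\begin{proof}
Let $C$ be heavy with depth $j$, and let $S'$ be the set of members of $S$ with depth at least $j$. If $C$ is disjoint from every member of $S'$, then $S'\cup\{C\}$ is a packing. Its vector agrees with $\phi(S)$ at all depths greater than $j$, and is larger at depth $j$. This contradicts the choice of $S$.

Thus $C$ meets some $X\in S'$, and so $T_C$ and $T_X$ share a node $x$. Both $\tp(C)$ and $\tp(X)$ lie on the path from $x$ to the root, and $\dpt(X)\geq\dpt(C)$. Hence $\tp(X)$ lies on the path from $x$ to $\tp(C)$, which is contained in $T_C$.
\end{proof}

\smallskip\noindent\textbf{The Core:}
Contract each member of $S$ to a vertex, and keep only the edges between these vertices and $A$. The result is a bipartite minor of $H$ on $|S|+|A|$ vertices with at least $3|S|$ edges. Lemma~\ref{lem:Euler} gives $3|S|\leq2(|S|+|A|+g)$. Since $|A|\leq2g$,
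\begin{equation}\label{eq:S}
|S|\leq6g.
\end{equation}

Let $M$ be the set of lowest common ancestors of $\tp(X)$ and $\tp(X')$, taken over all $X,X'\in S$ (possibly with $X=X'$). We use two standard facts about this closure \cite{FLMS}. First, $|M|\leq2|S|$, since every node of $M$ that is not a top is a branching node of a rooted subtree with at most $|S|$ leaves. Second, each component of $T-M$ has at most two neighbours in $M$. Indeed, it has at most one neighbour above it. If it had two neighbours below it, then it would contain their lowest common ancestor, whereas $M$ is closed under taking lowest common ancestors.

Define the \emph{core} to be $Q:=A\cup\bigcup\{W_x:x\in M\}$. By \eqref{eq:S},
\begin{equation}\label{eq:Q}
|Q|\leq2g+9\cdot12g=110g.
\end{equation}

\begin{lemma}\label{lem:Twenty}
Every component of $H-Q$ has at most $20$ neighbours.
\end{lemma}

\begin{proof}
Let $C$ be a component of $H-Q$. It meets no bag $W_x$ with $x\in M$. So $C$ is not heavy by Lemma~\ref{lem:Hit}, and it has at most two neighbours in $A$. Moreover, $T_C$ lies in one component $T'$ of $T-M$.

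Let $v\in Q\setminus A$ be a neighbour of $C$. The nodes whose bags contain $v$ form a subtree that meets both $T'$ and $M$. This subtree contains one of the at most two neighbours of $T'$ in $M$. Hence there are at most $18$ choices for $v$.
\end{proof}

\smallskip\noindent\textbf{The Skeleton:}
Call two components of $H-Q$ equivalent if they have the same set of neighbours. A \emph{cell} is the union of an equivalence class. The \emph{skeleton} $K$ is obtained from $H$ by identifying each cell into a single vertex, and discarding loops and parallel edges. A cell need not be connected, so $K$ need not be a minor of $H$. To count the edges of $K$, we therefore choose one representative component in each cell.

Let $q:=|Q|+g$. There are four types of edges.
\begin{itemize}
\item By Lemma~\ref{lem:Euler}, at most $3q$ edges have both ends in $Q$.
\item At most $|Q|\leq q$ cells have exactly one neighbour, and they contribute at most $q$ edges.
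\item Consider the cells with exactly two neighbours. Contracting each representative into one of its neighbours gives distinct edges in a minor of $H$ with vertex set $Q$. So there are at most $3q$ such cells, and they contribute at most $6q$ edges.
\item Suppose that $b$ cells have at least three neighbours, and that they contribute $f$ edges. Contracting their representatives gives a bipartite minor of $H$ with $b+|Q|$ vertices and $f$ edges. So $3b\leq f\leq2(b+q)$ by Lemma~\ref{lem:Euler}. Thus $b\leq2q$ and $f\leq6q$.
\end{itemize}
Adding these bounds and using \eqref{eq:Q},
\begin{equation}\label{eq:K}
|E(K)|\leq16q\leq1776g.
\end{equation}

\smallskip\noindent\textbf{The Layout:}
By Lemma~\ref{lem:Edges} and \eqref{eq:K}, there is an ordering of $V(K)$ for which $E(K)$ is partitioned into at most $2\sqrt{1776g}$ queues. Each cell has treewidth at most $8$, so by Lemma~\ref{lem:QueueFacts} it has an ordering with at most $255$ queues. Order $V(H)$ by replacing each cell vertex of $K$ with this ordering of the cell. Distinct cells occupy disjoint intervals, so edges inside distinct cells are not nested. Hence $255$ queues suffice for all the edges inside cells.

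Every other edge of $H$ has an end in $Q$, and corresponds to an edge of $K$, which we call its \emph{image}. Using Lemma~\ref{lem:Twenty}, number the neighbours of each cell with distinct elements of $[1,20]$. Label an edge between a cell and $v\in Q$ with the number of $v$ for that cell. Label each edge inside $Q$ with $1$. Put two edges in the same class if they have the same label and their images lie in the same queue of $K$.

We claim that each class is a queue. Suppose that two edges in one class are nested. Then their four ends are distinct. If their images also have four distinct ends, then the images are nested, which is impossible. So both edges have an end in the same cell. Since their labels agree, they have the same end in $Q$, which is a contradiction. Thus
$$\qn(H)\leq255+20\cdot2\sqrt{1776g}\leq255+1686\sqrt g.$$
By Lemma~\ref{lem:QueueFacts}, $\qn(G)\leq3\qn(H)+1\leq766+5058\sqrt g\leq6000\sqrt g$. This proves Theorem~\ref{thm:Queue}.

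\section{Proof of Theorem~\ref{thm:Thue}}

Graphs with maximum degree $\Delta$ have nonrepetitive chromatic number $O(\Delta^2)$ \cite{AGHR}. This does not suffice here, because a path in $H\boxtimes P$ projects to a lazy walk in $H$. A walk can revisit vertices, and then the colour equalities in a repetition are not independent. Bounding $\pi^*$ by a function of $\Delta$ alone is closely related to a conjecture of Bar\'at and Wood~\cite{BW}; see \cite{WoodSurvey}. We need such a bound only when the number of vertices is polynomial in $\Delta$. In that range, a bounded number of revisits already makes a repetition very unlikely.

\begin{lemma}\label{lem:Degree}
There is a constant $c$ such that, for every integer $\Delta\geq1$, every graph $F$ with maximum degree at most $\Delta$ and with $n\leq\Delta^4$ vertices satisfies $\pi^*(F)\leq c\Delta^2$.
\end{lemma}

\begin{proof}
Say that ordered pairs of vertices $(a,b)$ and $(a',b')$ are \emph{linked} if $a,a'$ are close and $b,b'$ are close. A \emph{template} is a nonempty set $E$ of ordered pairs that is connected under this relation, such that no vertex is both a first coordinate and a second coordinate. Let $U(E)$ be the set of all coordinates, and let $p:=|E|$ and $u:=|U(E)|$. The \emph{defect} of $E$ is $\delta(E):=2p-u\geq0$. We consider two kinds of templates:
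\begin{itemize}
\item $E$ is \emph{closed} if $\delta(E)\leq40$ and some first coordinate is adjacent to some second coordinate;
\item $E$ is \emph{tangled} if $\delta(E)\in\{41,42\}$.
\end{itemize}
Colour $V(F)$ independently and uniformly with $k\geq\Delta^2$ colours, where $k$ is specified below. Let $B_E$ be the event that the two vertices in each pair of $E$ have the same colour.

\smallskip\noindent\textbf{From Walks to Templates:}
Suppose that the colouring is not strongly nonrepetitive. We show that $B_E$ occurs for a closed or tangled template $E$. Take a shortest repetitive lazy walk $v_1,\dots,v_{2t}$ with $v_i\neq v_{t+i}$ for all $i\in[1,t]$.

The two halves of this walk are disjoint. To see this, suppose that $v_i=v_{t+j}$ with $i,j\in[1,t]$. Then $i\neq j$. Let $j=i_0,i_1,\dots,i_\ell=i$ be the consecutive integers from $j$ to $i$, in increasing or decreasing order, so that $1\leq\ell<t$. Since $v_{i_{\ell-1}}$ is close to $v_i=v_{t+i_0}$, the sequence
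$$v_{i_0},\dots,v_{i_{\ell-1}},\,v_{t+i_0},\dots,v_{t+i_{\ell-1}}$$
is a shorter walk of the same kind. This is a contradiction.

Hence $E_j:=\{(v_i,v_{t+i}):i\in[1,j]\}$ is a template for each $j\in[1,t]$, and $B_{E_j}$ occurs. We have $\delta(E_1)=0$ and $\delta(E_{j+1})\leq\delta(E_j)+2$. If some $E_j$ has defect greater than $40$, then the first such template is tangled. Otherwise $E_t$ is closed, since $v_t$ is adjacent to $v_{t+1}$.

\smallskip\noindent\textbf{Probabilities:}
Regard a template $E$ as the edge set of a bipartite graph on $U(E)$. Let this graph have $\gamma$ components, and let $x:=u-2\gamma$. Every component has at least two vertices, so $x\geq0$ and
\begin{equation}\label{eq:Closed}
\Pr(B_E)=k^{\gamma-u}=k^{-(u+x)/2}\leq k^{-u/2}.
\end{equation}
Suppose that $x\leq3$. Then the components with more than two vertices contain at most $3x\leq9$ vertices in total, and hence at most $20$ edges. A component with two vertices contributes nothing to the defect, so $\delta(E)\leq40$. Therefore every tangled template has $x\geq4$. Since $k^2\geq\Delta^4\geq n$, every tangled template satisfies
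\begin{equation}\label{eq:Tangled}
\Pr(B_E)\leq k^{-u/2}/n.
\end{equation}

\smallskip\noindent\textbf{Counting Templates:}
Fix a vertex $v$ and integers $u$ and $p$. We count the closed and the tangled templates $E$ with these parameters such that $v\in U(E)$. Take a spanning tree of $E$ under the linking relation. There are at most $4^p$ choices for its shape as a rooted plane tree. The two coordinates give two maps from the nodes of this tree to $V(F)$, and each map sends adjacent nodes to close vertices. The shape and the two maps determine $E$.

Given the image of one starting node, describe a map by traversing the tree from that node. For each later node, record whether its image is new or is the image of an earlier node. A new image is adjacent to the image of the parent, so it has at most $\Delta$ possibilities. A repeated image has at most $p$ possibilities. The two traversals together involve $u-2$ new images and $\delta(E)\leq42$ repeated ones. So, once the starting nodes and their images are given, there are at most $4^p\Delta^{u-2}p^{42}$ choices for the two maps.

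Start with the map whose image contains $v$, at a node that is sent to $v$. There are at most $2p$ choices for this map and this node. For the other map there are $p$ choices of a starting node, and at most $n$ choices for its image. If $E$ is closed, then we can take this image to be adjacent to a vertex in the image of the first map, which leaves at most $p\Delta$ choices.

In total, there are at most $2\cdot16^pp^{45}\Delta^{u-1}$ closed templates and at most $2\cdot16^pp^{44}n\Delta^{u-2}$ tangled templates. Now sum over $p$, using $u/2\leq p\leq u/2+21$ and $u\geq2$. For some absolute integer constant $c_1\geq1$, the vertex $v$ lies in at most $(c_1\Delta)^u$ closed templates and at most $n(c_1\Delta)^u$ tangled templates on $u$ vertices.

\smallskip\noindent\textbf{Summing:}
Let $k:=(8c_1\Delta)^2$. Sum over all closed or tangled templates $E$ with $v\in U(E)$. By \eqref{eq:Closed} and \eqref{eq:Tangled},
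$$\sum_E2^{|U(E)|}\Pr(B_E)\leq2\sum_{u\geq2}\Big(\frac{2c_1\Delta}{\sqrt k}\Big)^u=2\sum_{u\geq2}4^{-u}=\tfrac16.$$
By Lemma~\ref{lem:LLL}, some colouring avoids all these events. That colouring is strongly nonrepetitive.
\end{proof}

\begin{lemma}\label{lem:Sparse}
Every graph $F$ with at most $m$ vertices and at most $m$ edges satisfies $\pi^*(F)=O(m^{2/3})$.
\end{lemma}

\begin{proof}
Let $\Delta:=\lceil m^{1/3}\rceil$. At most $2m^{2/3}$ vertices have degree greater than $\Delta$; give each of them a colour of its own. If a repetitive lazy walk visits such a vertex, then it has that vertex at corresponding positions of both halves. Colour the rest of $F$ with $c\Delta^2$ further colours by Lemma~\ref{lem:Degree}.
\end{proof}

\smallskip\noindent\textbf{The Upper Bound:}
Let $G$ have Euler genus at most $g$, where $g\geq1$, and take $H$, $P$, $Q$ and $K$ from Section~\ref{sec:Queue}. Let $F$ be obtained from $H[Q]$ by making the neighbours of each cell pairwise adjacent. A cell with $d\leq20$ neighbours adds at most $\binom d2\leq10d$ edges, so $|E(F)|\leq10|E(K)|$. By \eqref{eq:Q}, \eqref{eq:K} and Lemma~\ref{lem:Sparse}, we have $\pi^*(F)=O(g^{2/3})$.

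Colour $Q$ by an optimal strongly nonrepetitive colouring of $F$. Since $H-Q$ has treewidth at most $8$, Lemma~\ref{lem:ThueFacts} gives a strongly nonrepetitive colouring of $H-Q$ with $4^8$ new colours. Consider a repetitive lazy walk $v_1,\dots,v_{2t}$ in $H$. If it avoids $Q$, then $v_i=v_{t+i}$ for some $i$, by the choice of the colouring of $H-Q$.

Now assume that the walk meets $Q$. The two sets of colours are disjoint, so $v_i\in Q$ if and only if $v_{t+i}\in Q$. Hence the terms in $Q$ form a repetitive sequence, in which $v_i$ still corresponds to $v_{t+i}$. Consecutive terms of this sequence are either close in $H$ or neighbours of one component of $H-Q$. So the sequence is a lazy walk in $F$, and again $v_i=v_{t+i}$ for some $i$.

Thus $\pi^*(H)\leq\pi^*(F)+4^8$. By Lemma~\ref{lem:ThueFacts},
$$\pi(G)\leq\pi^*(H\boxtimes P)\leq4\pi^*(H)=O(g^{2/3}).$$

\smallskip\noindent\textbf{The Lower Bound:}
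We recall the argument of \cite{AGHR}. Let $n=4r$ be large, and let $G$ be the random graph on $n$ vertices with edge probability $\rho:=10\sqrt{(\ln n)/n}$. Fix distinct vertices $x_1,y_1,\dots,x_r,y_r$. Let $J$ be the graph on $[1,r]$ in which $ij$ is an edge if both $x_ix_j$ and $y_iy_j$ are edges of $G$. The edges of $J$ appear independently with probability $\rho^2$.

If every component of $J$ has at most $r/2$ vertices, then some set of between $r/4$ and $3r/4$ vertices has no edge to its complement. This has probability at most $2^r\exp(-3\rho^2r^2/16)\leq2^rn^{-4r}$.

Otherwise, condition on $J$, and take a component with more than $r/2$ vertices. It contains at least $r^2/8$ ordered pairs $(i,j)$ with $i\neq j$. The probability that none of the corresponding pairs $x_jy_i$ is an edge of $G$ is at most $\exp(-\rho r^2/8)\leq n^{-3r}$. If some such $x_jy_i$ is an edge, then a path $i=i_1,\dots,i_t=j$ in $J$ gives the path
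\begin{equation}\label{eq:Path}
x_{i_1},\dots,x_{i_t},\,y_{i_1},\dots,y_{i_t}
\end{equation}
in $G$. There are at most $n^{2r}$ choices for $x_1,y_1,\dots,x_r,y_r$. So, with probability tending to $1$, every choice admits a path of the form \eqref{eq:Path}.

In any colouring with at most $n/2$ colours, we can choose these vertices so that $x_i$ and $y_i$ have the same colour for each $i$. Then \eqref{eq:Path} is repetitive. Also, $G$ has at most $\rho n^2$ edges with probability at least $\frac12$. Hence some graph $G$ has $\pi(G)>n/2$ and at most $10n^{3/2}\sqrt{\ln n}$ edges.

The Euler genus of a graph is at most its number of edges. Given a large $g$, take $n$ to be the largest multiple of $4$ with $10n^{3/2}\sqrt{\ln n}\leq g$. Then $G$ has Euler genus at most $g$, and $\pi(G)=\Omega\big(g^{2/3}/(\log g)^{1/3}\big)$. This completes the proof of Theorem~\ref{thm:Thue}.

\end{document}
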